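\documentclass[12pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SSS}{S^2\times S^2}
\newcommand{\CCC}{\CP^2\#\overline{\CP^2}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\IEmb}{\Im\mathrm{Emb}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\newcommand{\EmbS}{\Emb^{S^1}(M,\Ff,c)}
\newcommand{\IEmbS}{\IEmb^{S^1}(M,\Ff,c)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
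\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{Setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title[Equivariant embeddings by slicing]{Homotopy type of equivariant ball
embeddings by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act symplectically on $\CP^2$, $\SSS$ or $\CCC$. Chakravarthy,
Chiang, Kessler and Pinsonnault proved that the equivariant symplectic
embeddings of a ball centred on a given fixed component form a path-connected
space, and that at an isolated fixed point the space of unparametrized balls is
either contractible or homotopy equivalent to $\Omega S^3\times S^1$. We give a
short proof that uses no pseudo-holomorphic curves, no inflation and no
centralizers. The moment map slices an invariant ball into a path of discs in
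the two-sphere, and a convexity argument shows that the symplectic condition has
no effect on the homotopy type. The space $\Omega S^3\times S^1$ then arises as
the loop space of that two-sphere. The same argument gives the homotopy type for
balls centred on a fixed sphere of a ruled surface, which had been left open.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since Gromov's work~\cite{Gromov}, most of what is known about spaces of
symplectic balls in four-manifolds has come from pseudo-holomorphic curves.
McDuff~\cite{McDuff} used them to prove that these spaces are connected for
rational and ruled manifolds. Their homotopy types in rational ruled surfaces
were studied in~\cite{LP,ALP}, by comparing symplectomorphism groups before and
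after a blow-up.

Symmetry can make the problem softer. For balls invariant under a toric action,
Pelayo~\cite{Pelayo} found the homotopy type from the moment map alone. Circle
actions were treated recently by Chakravarthy, Chiang, Kessler and
Pinsonnault~\cite{CCKP}, who made the pseudo-holomorphic methods equivariant.
Their proof goes through equivariant inflation, an equivariant form of Gromov's
theorem on the ball, a stratification of the invariant almost complex
structures, and the centralizers of the circle on the manifold~\cite{CP} and on
its blow-up. We show here that their theorems on embedding spaces follow instead
from Moser's argument and the topology of discs in $S^2$.

\subsection{The equivariant setting}
Let $S^1$ act effectively and symplectically on a closed symplectic
four-manifold $(M,\om)$, and let $\Ff$ be a component of the fixed point set.
Give the closed ball $B=\{z\in\C^2:\pi|z|^2\leq c\}$ the standard form $\om_0$
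and the isotropy representation at $\Ff$. As in~\cite{CCKP}, we write $\EmbS$
for the space of equivariant symplectic embeddings $B\to M$ that send $0$ into
$\Ff$, in the $C^\infty$ topology, and
\[
\IEmbS=\EmbS/\Symp^{S^1}(B)
\]
for the space of unparametrized balls. Let $c^{S^1}(M,\Ff)$ be the supremum of
the capacities $c$ for which these spaces are non-empty. By restriction, they
are non-empty for every $c<c^{S^1}(M,\Ff)$. Two toric actions on a manifold are
\emph{equivalent} if their tori are conjugate in its symplectomorphism group.

\subsection{Main results}

\subsubsection{The projective plane}

\begin{thm}[{\cite[Theorem 1.1]{CCKP}}]\label{thm:plane}
Let $M=\CP^2$, with a Fubini--Study form for which a line has area $\lambda$,
and let $0<c<\lambda$. Then $\EmbS$ is non-empty and path-connected, and
$\IEmbS\simeq\Ff$.
\end{thm}

\subsubsection{Rational ruled surfaces}

\begin{thm}[{\cite[Theorem 1.2]{CCKP}}]\label{thm:ruled}
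Let $M$ be $\SSS$ or $\CCC$, with any symplectic form, and let
$0<c<c^{S^1}(M,\Ff)$.
\begin{enumerate}
\item $\EmbS$ is path-connected.
\item Suppose that $\Ff$ is a point. Let $N$ be the number of equivalence
classes of toric actions extending the circle action, and let $\widehat N$ be
the same number for the equivariant blow-up of capacity $c$ at $\Ff$. Then
$N\leq2$ and $\widehat N\leq2$. The space $\IEmbS$ is homotopy equivalent to
$\Omega S^3\times S^1$ if $(N,\widehat N)=(2,1)$, and is contractible in all
other cases.
\end{enumerate}
\end{thm}

\subsubsection{Fixed spheres}
For a fixed sphere in a ruled surface, the homotopy type is not determined
in~\cite{CCKP}. Our proof covers this case with no extra work.

\begin{thm}\label{thm:sphere}
In the situation of Theorem~\ref{thm:ruled}, suppose that $\Ff$ is a sphere, and
let $H$ be a moment map for the action of $S^1=\R/\Z$. Then $\IEmbS$ is
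contractible if some isolated fixed point $q$ satisfies $|H(q)-H(\Ff)|\leq c$,
and is homotopy equivalent to $S^2$ otherwise.
\end{thm}

\subsubsection{The method and its sources}
The reduced spaces of $M$ are two-spheres. An invariant ball cuts out a path of
discs in them, parametrized by the interval $J$ of moment values on its
boundary. At most levels the disc can be anywhere, and the space of its
positions is homotopy equivalent to $S^2$. At a level that carries an isolated
non-free orbit, the disc must either contain or avoid that orbit, and the space
of its positions is contractible. If $A\subset J$ is the set of these levels, we
thus expect the homotopy type of the space of maps $(J,A)\to(S^2,*)$. This is
$S^2$, a point, or $\Omega S^2\simeq\Omega S^3\times S^1$, according to whether
$A$ has zero, one or two components. The paper makes this argument precise.

Beyond standard differential topology, we use the classification results of
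Delzant and Karshon (Theorem~\ref{thm:classification}) and Smale's theorem on
diffeomorphisms of the disc. No result of~\cite{CCKP} or~\cite{CP} is used.

Several ideas are borrowed. Replacing equivariant symplectomorphisms by
diffeomorphisms that preserve the moment map is a method of
Karshon~\cite{Karshon} and of Karshon and Tolman~\cite[\S3]{KT1}. In particular,
Lemma~\ref{lem:moser} is a parametric form of their Proposition~3.3 and
Lemma~3.6. Our branches are the components of the skeleton of~\cite{KT2}, and
toric extensions are described in terms of two-colourings of the skeleton in the
work of Liu, see~\cite{Liu} and the references there. The modification of a
polygon in Lemma~\ref{lem:count} is a version of an argument in~\cite{KarshonTori},
where it is credited to Tolman. Rescaling an equivariant map to its derivative
is Alexander's trick, used in the toric case in~\cite{Pelayo}. Finally, the
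introduction of~\cite{CP} suggests that moment map techniques should suffice to
compute centralizers. Our contribution is the description of the space of balls
by paths of discs, and the resulting computation.

\subsubsection{Questions not treated here}
The results of~\cite{CCKP} on centralizers, on blow-up forms and on other groups
are not reproved. On manifolds with larger second Betti number a disc may have
to avoid several orbits at once, and Lemma~\ref{lem:discs} no longer describes
its possible positions.

\subsection{Organization of the paper}
Section~\ref{sec:actions} introduces the set $A$ and relates it to the numbers
$N$ and $\widehat N$. Section~\ref{sec:stacks} computes the homotopy type of a
space of smooth invariant balls. Section~\ref{sec:moser} shows that the
symplectic balls form a homotopy equivalent subspace.
Section~\ref{sec:conclusion} deduces the three theorems.

\begin{Remark}
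In~\cite{CCKP}, a symplectic embedding $f$ of $B$ is required to extend
symplectically to a neighbourhood of $B$. This is automatic. For any smooth
extension, $f^*\om-\om_0$ and its radial primitive vanish on $B$, so Moser's
argument corrects the extension without changing it on $B$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian circle actions and their toric extensions}\label{sec:actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Setting}\label{setting}
From now on $M$ is $\CP^2$, $\SSS$ or $\CCC$, and $\EmbS$ contains an embedding
$\iota$, which we fix. Let $\xi$ generate the action of $S^1=\R/\Z$, and define
the moment map $H$ by $\om(\xi,\cdot)=-dH$ and $H(\Ff)=0$. We use the same
letters on $\C^2$. After a unitary change of coordinates, and after reversing
the action if necessary, we have on $\C^2$
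\[
H=m\pi|z_1|^2+n\pi|z_2|^2,\qquad m\leq n,\quad n\geq1,\quad\gcd(m,n)=1 .
\]
Thus $\Ff$ is an interior (non-extremal) fixed point if $m<0$, a sphere on which
$H$ is minimal if $m=0$, and an isolated minimum if $m>0$. We set
\[
J=H(\partial B)=[mc,nc].
\]
\end{Setting}

\subsection{Branches}
We use the following published results.

\begin{thm}\label{thm:classification}
The following hold for closed connected symplectic four-manifolds with effective
Hamiltonian actions.
\begin{enumerate}
\item \cite{Delzant} Toric actions are classified by their moment polygons, and
every Delzant polygon occurs. The manifold is a smooth toric variety on which
the symplectic form is K\"ahler. Two toric actions on one manifold are
equivalent exactly when their polygons are $\mathrm{AGL}(2,\Z)$-congruent.
\item \cite[Theorem 1]{KarshonTori} If $b_1=0$ and $b_2\leq3$, every circle
action extends to a toric action.
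\item \cite[Theorem 4.1]{Karshon} A circle action is determined, up to
equivariant symplectomorphism, by its graph. The graph records the fixed
components with their moment values, the area and genus of the fixed surfaces,
and the spheres with stabilizer $\Z_k$, $k\geq2$, that join fixed points.
\end{enumerate}
\end{thm}

Consider a circle action with a toric extension, and let $I$ be the interior of
the image of $H$. We draw the polygon in integral coordinates $(x,t)$ with
$t=H$. Over $I$, its boundary consists of a left and a right \emph{side}. A
non-horizontal edge has a primitive direction $(u,k)$ with $k\geq1$, and we call
$k$ its \emph{label}. The stabilizer of the circle is trivial over the interior
of the polygon and is $\Z_k$ over an open edge of label $k$. The fixed points
lie over the vertices and the horizontal edges~\cite[\S2.2]{Karshon}.

\begin{defn}
A \emph{branch} is a connected component $C$ of the set of points of $H^{-1}(I)$
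with non-trivial stabilizer. Its \emph{range} is the interval $H(C)$, which is
closed in $I$ and may be a single point.
\end{defn}

The branches correspond to the pieces of the two sides that remain when the open
edges of label $1$ are deleted. A branch has exactly one orbit at each level of
its range. If it contains no fixed point, its range is $I$.

\begin{lemma}\label{lem:two branches}
The manifold $M$ has at most two branches. If $m=0$, then either there is no
interior fixed point and no branch, or there is one interior fixed point $q$ and
one branch, whose range begins at $H(q)$.
\end{lemma}
\begin{proof}
The polygon has at most four vertices. A side with at most one vertex carries at
most one branch. If one side has two vertices, the other side is a single edge.
Every Delzant quadrilateral has two parallel edges~\cite{KarshonTori}, and two
edges on one side are never parallel. So that single edge is parallel to the
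middle edge of the first side, and the two have the same label. If the label is
$1$, the sides carry two branches and none. Otherwise they carry one each.

If $m=0$, the bottom edge is horizontal, so there is at most one vertex over
$I$. The edges adjacent to the bottom edge have label $1$, which gives the last
assertion.
\end{proof}

\subsection{The number of toric extensions}

\begin{lemma}\label{lem:count}
Consider a circle action that has a toric extension and at most two branches. Up
to equivalence, it has exactly two toric extensions if there are two branches
with disjoint ranges, and exactly one otherwise. In some extension, distinct
branches lie on different sides.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Suppose we know on which side each branch lies. We then know
the heights of the vertices and the labels of the edges on both sides. We claim
that this determines the polygon up to a horizontal translation and a shear
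$(x,t)\mapsto(x+jt,t)$, $j\in\Z$.

Let $(u,k)$ and $(u',k')$ be the directions of the lowest left and right edges.
If they meet at a vertex, the Delzant condition $u'k-uk'=1$ determines $(u,u')$
up to a shear. If they are joined by a horizontal edge, then $k=k'=1$, the
length of that edge is the area of the fixed sphere, and $u-u'$ is its
self-intersection. Going up either side, the Delzant condition determines the
direction of each edge from its label and the direction of the previous edge.
This proves the claim.

The reflection $x\mapsto-x$ exchanges the sides. So only one choice is left,
namely whether two branches lie on the same side or on different sides. The
first option requires disjoint ranges.

\emph{Existence.} Suppose that one range ends at $a$ and the other begins at
$b>a$, and choose $t_*\in(a,b)$. The two edges crossing the height $t_*$ have
label $1$. They therefore lie on lines $x=\ell(t)$ and $x=r(t)$, where $\ell$
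and $r$ have integer slopes. Apply the integral affine reflection
\[
(x,t)\longmapsto(\ell(t)+r(t)-x,\ t)
\]
to the part of the polygon above $t_*$. The result agrees with the old polygon
near the height $t_*$, so it is again a Delzant polygon, and it has the same
graph. By Theorem~\ref{thm:classification} it defines a toric extension, and
this extension realizes the other option.

\emph{Inequivalence.} Write $I=(h_-,h_+)$. The two edges crossing $t_*$ have
lattice lengths $b-a$ and $h_+-h_-$ in one polygon, and $b-h_-$ and $h_+-a$ in
the other. The remaining edges have the same lengths in both. As $b-a$ is
strictly the smallest of these four numbers, the polygons are not congruent.
\end{proof}

\subsection{Balls and branches}

\begin{defn}
Let $W$ be $M$ or $\C^2$. A \emph{level embedding} is a smooth, equivariant,
orientation-preserving embedding $f\colon B\to W$ with $H\circ f=H$, and with
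$f(0)\in\Ff$ if $W=M$. We write $\Diff^H(B)$ for the group of level embeddings
of $B$ onto itself. We write $\Diff^H_0(W)$ for the group of time-one maps of
compactly supported equivariant isotopies of $W$ that preserve $H$.
\end{defn}

Every element of $\EmbS$ is a level embedding.

When $m<n$, we name the branches of $M$ as follows. If $m<0$, let $C_0$ be the
branch containing $\Ff$. If $m>0$, then $n\geq2$, and we let $C_0$ be the branch
containing the orbits with stabilizer $\Z_n$ near $\Ff$. If $m=0$, let $C_0$ be
empty. By Lemma~\ref{lem:two branches} at most one branch remains. We call it
$C_\infty$, and let $C_\infty$ be empty if there is none. Set
\[
A_0=J\cap H(C_0),\qquad A_\infty=J\cap H(C_\infty),\qquad A=A_0\cup A_\infty .
\]

\begin{lemma}\label{lem:position}
Let $f\colon B\to M$ be a level embedding.
\begin{enumerate}
\item We have $J\setminus\{0\}\subset I$. If $m>0$, then $f(B)$ contains
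$\{H\leq mc\}$.
\item If $m<n$, then $f(B)$ contains $C_0\cap H^{-1}(J)$. It is disjoint from
$C_\infty\cap H^{-1}(J)$, except at the level $mc$ when $m\geq2$.
\end{enumerate}
In particular $A_0$ and $A_\infty$ are closed intervals, possibly empty or
reduced to a point. Moreover $0\in A_0$ if $m<0$, and $A_0=J$ if $0<m<n$.
\end{lemma}
\begin{proof}
(1) Non-zero values of $H$ on $B$ are regular, so they are not extreme values of
$H$ on $M$. If $0<t\leq mc$, the level $t$ of $B$ is a closed three-manifold.
Its image is open and closed in the level $t$ of $M$, which is connected.

(2) The map $f$ preserves stabilizers. If $m=0$, the action on $B$ is free
outside the level $0$, so $f(B)$ meets no branch.

If $m<0$, the non-free points of $B$ form a connected set containing the origin,
so they are mapped into $C_0$. If $n\geq2$, they occur at every level of
$[0,nc]$. If $n=1$, the edge going up from $\Ff$ has label $1$, so the range of
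$C_0$ ends at $0$. The same alternative holds for the levels in $[mc,0]$.

If $m>0$, the punctured disc $\{z_1=0\}$ is mapped into $C_0$ and covers the
levels $(0,nc]$. There are further non-free points only when $m\geq2$. They form
the punctured disc $\{z_2=0\}$, which covers the levels $(0,mc]$. It is mapped
into $C_\infty$, because $C_0$ has only one orbit at each level.

The last assertions follow, using Lemma~\ref{lem:two branches} when $m=0$.
\end{proof}

\begin{prop}\label{prop:numbers}
Suppose that $\Ff$ is a point. Then $N\leq2$ and $\widehat N\leq2$. Moreover
$(N,\widehat N)=(2,1)$ if and only if $m<0$ and $A$ is disconnected.
\end{prop}
\begin{proof}
The blow-up is obtained by removing the interior of $\iota(B)$ and collapsing
the Hopf circles of the boundary. This creates a sphere $Z$ with $H(Z)=J$, which
the circle rotates with speed $n-m$. The blow-up has a toric extension by
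Theorem~\ref{thm:classification}(2). We read off its branches from
Lemma~\ref{lem:position} and apply Lemma~\ref{lem:count}.

If $m=n=1$, no branch meets the ball and $Z$ is the new minimum. The branches do
not change, so $\widehat N=N\leq2$.

If $0<m<n$, the new minimum has level $mc$. The branch $C_\infty$ is replaced by
its part above that level. This part is non-empty if $C_\infty$ is, since the
ball contains no interior fixed point. The branch $C_0$ is replaced by its part
above the level $nc$, together with the non-free points of $Z$ other than the
minimum. The number of branches is unchanged, and their ranges can only shrink,
because $J\subset H(C_0)$. Hence $N\leq\widehat N\leq2$.

If $m<0$, then $n-m\geq2$, so every point of $Z$ is non-free. The branch
$C_\infty$ does not change, and $C_0$ is replaced by
$Z\cup(C_0\setminus\iota(B))$, whose range is $H(C_0)\cup J$. Thus
$\widehat N\leq N\leq2$, and $(N,\widehat N)=(2,1)$ exactly when $H(C_\infty)$
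misses $H(C_0)$ but meets $J$. This condition implies that $A$ is disconnected.
Conversely, if $A$ is disconnected, both ranges meet $J$, and a point of $J$
between $A_0$ and $A_\infty$ separates them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth invariant balls and paths of discs}\label{sec:stacks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next we assume $m<n$. We write $S^2=\C\cup\{\infty\}$.

\subsection{Coordinates on the orbit space}

\begin{lemma}\label{lem:coordinates}
There is a smooth invariant map $w$ from a neighbourhood of $H^{-1}(J)$ in $M$
to $S^2$ with the following properties.
\begin{enumerate}
\item For each $t\in J$, it induces a homeomorphism $H^{-1}(t)/S^1\to S^2$. It
equals $0$ on $C_0$ and $\infty$ on $C_\infty$.
\item An orbit with stabilizer $\Z_k$, $k\geq1$, on which $w=v$ has a slice with
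coordinates $(t,y)\in\R\times\C$ such that $t=H$, the group $\Z_k$ rotates $y$,
and $y^k=w-v$.
\item If $m=0$, a point of $\Ff$ at which $w=v$ has coordinates $(z,y)\in\C^2$
such that the circle rotates $z$, $H=\pi|z|^2$, and $y=w-v$.
\end{enumerate}
Here $w-v$ stands for $1/w$ when $v=\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, choose a toric extension in which $C_0$ and $C_\infty$
lie on different sides, and view $M$ as a toric variety. Let $w$ be a primitive
character of the open orbit $(\C^*)^2$ that is trivial on the circle. It is a
meromorphic function with zeros over one side and poles over the other, and is
indeterminate only at the isolated extrema of $H$. After replacing $w$ by $1/w$
if necessary, it has the required values on the branches. In $H^{-1}(I)$, a
fibre of $w$ over $\C^*$ is a single orbit of the complexified circle. The
radial lines of this orbit are gradient lines of $H$, along which $H$ increases
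strictly through $I$. On a fixed sphere, $w$ is an isomorphism onto $S^2$. This
proves (1).

In a toric chart $(z_1,z_2)$ with weights $(a,b)$ we have
$w^{\pm1}=z_1^bz_2^{-a}$. Near an orbit that is not fixed, we may assume that
$b\neq0$ and $z_2\neq0$. On the transversal $\{z_2>0\}$, the function
$\eta=z_1z_2^{-a/b}$ is a submersion whose fibres are gradient lines of $H$.
Hence $(H,\eta)$ are coordinates there, and $w^{\pm1}=\eta^{|b|}$. If $z_1=0$ on
the orbit, then $k=|b|$ and we take $y=\eta$. Otherwise the orbit is free and we
take $y=w-v$. This proves (2). Near a fixed sphere $\Ff$ we have $(a,b)=(0,1)$,
$w^{\pm1}=z_1$ and $H=\pi g|z_2|^2$, with $g$ smooth, invariant and positive.
Taking $z=z_2\sqrt g$ gives (3).
\end{proof}

In the coordinates (3), smooth invariant functions are smooth functions of
$(H,y)$, by Whitney's theorem on even functions~\cite{Whitney}. In both (2) and
(3), we may therefore compute with invariant functions and level-preserving
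vector fields in the variables $(t,y)$.

We treat $W=\C^2$ alongside $W=M$, because it is needed for
Corollary~\ref{cor:group}. On $\C^2$ we take $w=z_1^nz_2^{-m}$, which has the
same local forms. The orbits with $w=\infty$ do not exist if $m\leq0$, are free
if $m=1$, and are non-free if $m\geq2$. Accordingly, for $W=\C^2$ we keep the
same set $A_0$, and we put $A_\infty=J$ if $m\neq1$ and $A_\infty=\emptyset$ if
$m=1$. In all cases $A=J$ for $W=\C^2$.

\subsection{Stacks of discs}
Let $\Kk$ be the space of smooth closed discs in $S^2$. For $t\in J$ let
\[
\Kk_t=\{K\in\Kk\ :\ 0\in\operatorname{int}K\text{ if }t\in A_0,\text{ and }
\infty\notin K\text{ if }t\in A_\infty\}.
\]
Let $E=\{mc,nc\}\setminus\{0\}$. These are the levels that are tangent to
$\partial B$.

\begin{defn}
Let $L\subset J$ be a closed interval of positive length. A \emph{stack} over
$L$ is a smooth family of discs $D_t\in\Kk_t$, $t\in L\setminus E$, which closes
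up at each $e\in L\cap E$ in the following sense. There is a point $v\in S^2$,
called the \emph{tip}, with $v=0$ if $e\in A_0$ and $v\neq\infty$ if
$e\in A_\infty$, such that
\begin{equation}\label{eq:tip}
D_t=\{Q(y)\leq|t-e|\}\qquad\text{for $t$ near $e$.}
\end{equation}
Here $y$ is the coordinate of Lemma~\ref{lem:coordinates}(2) at the orbit
$(H,w)=(e,v)$, and $Q$ is a smooth $\Z_k$-invariant germ with a non-degenerate
minimum $Q(0)=0$.

There is one exception. If $e=mc>0$, this condition is imposed on the
complementary discs, with the roles of $0$ and $\infty$, and of $A_0$ and
$A_\infty$, exchanged.
\end{defn}

A tip whose position is prescribed is an orbit on the boundary of the given
ball, by Lemma~\ref{lem:position}. Every other tip is a free orbit. So the
coordinate $y$ is always defined.

The circles $\partial D_t$ avoid the branches. Together with the tips, they
therefore lift to a smooth compact invariant hypersurface in $W$. Let $\St_L$ be
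the space of stacks over $L$, with the $C^\infty$ topology of these
hypersurfaces, and let $\St(W)=\St_J$. We identify a stack over $J$ with a
compact domain $D\subset W$ with smooth boundary. This domain is the closure of
the union of the orbits $(t,v)$ with $v\in D_t$, together with $\{H\leq mc\}$
when $m>0$.

\begin{lemma}\label{lem:image}
The image of a level embedding $f\colon B\to W$ is a stack, and $\Diff^H_0(W)$
acts on $\St(W)$.
\end{lemma}
\begin{proof}
On each level of $\C^2$, both $|z|$ and $|w|$ are increasing functions of
$|z_1|$. So for $t\in J\setminus E$, the level $t$ of $B$ projects to a round
disc in the $w$-plane. The map $f$ induces an embedding of this disc in $S^2$.
By Lemma~\ref{lem:coordinates}, near the boundary of the disc this embedding is
a local diffeomorphism depending smoothly on $t$. Its image lies in $\Kk_t$, by
Lemma~\ref{lem:position} if $W=M$, and because $f$ preserves stabilizers if
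$W=\C^2$.

At a level $e\in E$, the function $H|_{\partial B}$ has a non-degenerate
extremum along one orbit. In a slice at the image of this orbit,
$f(\partial B)$ is thus a graph $t=e\pm Q(y)$. This gives~\eqref{eq:tip}, for
the complementary discs if $e=mc>0$. The conditions on the tip hold for the same
reasons as those on the discs. The same argument applies to the image of a stack
under an element of $\Diff^H_0(W)$, since such an element preserves each branch.
\end{proof}

\begin{lemma}\label{lem:local}
The space $\St(W)$ is a metrizable Fr\'echet manifold. For each $D\in\St(W)$
there is a continuous map $D'\mapsto\phi_{D'}\in\Diff^H_0(W)$, defined for $D'$
near $D$, such that $\phi_{D'}(D)=D'$.
\end{lemma}
\begin{proof}
The space of closed hypersurfaces of $W$ is metrizable, hence so is $\St(W)$.

\emph{Charts.} A tip that is allowed to move is a free orbit, and it depends
continuously on $D'$. We bring it back to the tip of $D$ by the flow of a
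constant vector field in the $y$-direction, cut off near that orbit. So $\St(W)$
is locally the product of a finite-dimensional ball with the space of stacks
that have the same tips as $D$.

Choose an invariant collar $\partial D\times(-1,1)$ with outward coordinate $r$.
The stacks near $D$ with the same tips are the domains bounded by the graphs
$\{r=u\}$, where $u$ is a small invariant function on $\partial D$ such that $u$
and $du$ vanish along the tips. This gives the charts.

\emph{Isotopies.} Given $u$, put $\rho_s=r-su$ for $0\leq s\leq1$. It suffices
to find invariant vector fields $Y_s$, supported in the collar and tangent to
the levels of $H$, such that $d\rho_s(Y_s)=u$ along $\{\rho_s=0\}$. Their flow
then carries $\partial D$ to $\{\rho_s=0\}$. These conditions are preserved by
invariant partitions of unity and by averaging over $\Z_k$. So it is enough to
solve
\[
g_1\,\partial_{y_1}\rho_s+g_2\,\partial_{y_2}\rho_s=u\qquad\text{on }\{\rho_s=0\}
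\]
locally, in the variables $(t,y)$ with $y=y_1+iy_2$. Away from the tips,
$\nabla_y\rho_s\neq0$ and we take $g=u\nabla_y\rho_s/|\nabla_y\rho_s|^2$. At a
tip, non-degeneracy says that $\partial_{y_1}\rho_s$ and $\partial_{y_2}\rho_s$
are local coordinates on the surface $\{\rho_s=0\}$, centred at the tip. As $u$
vanishes there, Taylor's formula with integral remainder provides $g_1$ and
$g_2$. Both formulas are smooth in $s$ and continuous in $u$ for small $u$.
\end{proof}

\subsection{Homotopy type of the space of stacks}
Smale~\cite{Smale} proved that the diffeomorphisms of the closed disc $D^2$ that
fix the boundary pointwise form a contractible group. It follows that $\SO(2)$
is homotopy equivalent to $\Diff^+(D^2)$, and to its subgroup fixing the origin.
The next lemma is a standard consequence.

\begin{lemma}\label{lem:discs}
The round discs of a given radius define a weak equivalence $S^2\to\Kk$. If
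$t\in A$, then $\Kk_t$ is weakly contractible.
\end{lemma}
\begin{proof}
Let $\Sigma$ be $S^2$ or $\C$. The orientation-preserving embeddings
$D^2\to\Sigma$ form a principal $\Diff^+(D^2)$-bundle over the space of discs in
$\Sigma$. By shrinking the source, the total space is weakly equivalent to the
oriented frame bundle of $\Sigma$. The round discs of a given radius, with their
standard parametrizations, form a principal $\SO(2)$-bundle over $\Sigma$. Its
inclusion is a weak equivalence on total spaces and on fibres, hence on bases.
This proves the first assertion, and the second for $t\notin A_0$. For
$t\in A_0$, repeat the argument with embeddings and diffeomorphisms that send
$0$ to $0$. There is then only one round disc.
\end{proof}

\begin{prop}\label{prop:stacks}
The space $\St(W)$ is homotopy equivalent to $S^2$ if $A$ is empty, to a point
if $A$ has one component, and to $\Omega S^2$ if $A$ has two components.
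\end{prop}
\begin{proof}
Choose $mc=t_0<\dots<t_l=nc$ including the endpoints of $A_0$ and $A_\infty$.
For $t\in(t_{j-1},t_j)$ the space $\Kk_t$ does not depend on $t$. It contains
$\Kk_{t_{j-1}}$ and $\Kk_{t_j}$, because $A_0$ and $A_\infty$ are closed. Choose
closed intervals $O_j\subset(t_{j-1},t_j)$ of positive length. Let $L_j$ be the
smallest interval containing $t_j$ and those of $O_j$, $O_{j+1}$ that are
defined. Then $\St(W)$ is the iterated fibre product of the restriction maps
\begin{equation}\label{eq:zigzag}
\St_{L_0}\longrightarrow\St_{O_1}\longleftarrow\St_{L_1}\longrightarrow\cdots
\longrightarrow\St_{O_l}\longleftarrow\St_{L_l}.
\end{equation}

\emph{The restriction maps are fibrations.} This is the usual isotopy extension
argument~\cite{Palais1}. Fix a stack $D$ over $O_j$, and extend it to a slightly
larger interval. The boundary circles of a nearby stack $D'$ are normal graphs
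over those of $D$. Extend the graphing function beyond $O_j$ by a continuous
linear operator~\cite{Seeley}, cut it off, and push along the normals. This
gives a smooth family $g_t\in\Diff(S^2)$, $t\in J$, depending continuously on
$D'$. It carries $D$ to $D'$, preserves each $\Kk_t$, and is the identity for
$t$ outside a compact subset of $(t_{j-1},t_j)$. The action of these families
trivializes both restriction maps near $D$. Hence $\St(W)$ is weakly equivalent
to the homotopy limit of~\eqref{eq:zigzag}.

We claim that each term $\St_L$ of~\eqref{eq:zigzag} has the following property.
\begin{itemize}
\item[$(*)$] If $L$ meets $A$, then $\St_L$ is weakly contractible. Otherwise,
evaluation at any level of $L\setminus E$ is a weak equivalence
$\St_L\to\Kk$.
\end{itemize}

\emph{Terms without a tip.} Let $\tau=t_j$ if $L=L_j$, and let $\tau$ be any
point of $L$ if $L=O_j$. Then $\Kk_\tau\subset\Kk_t$ for all $t\in L$, and $L$
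meets $A$ exactly when $\tau\in A$. The formula $D^s_t=D_{\tau+s(t-\tau)}$,
$0\leq s\leq1$, is a deformation retraction of $\St_L$ onto the space $\Kk_\tau$
of constant stacks. Lemma~\ref{lem:discs} gives $(*)$.

\emph{Terms with a tip.} Let $e\in L\cap E$. If $e=mc>0$, first pass to the
complementary discs and replace $w$ by $1/w$. The set $V$ of allowed tips is
$\{0\}$ if $e\in A_0$, is $\C$ if $e\in A\setminus A_0$, and is $S^2$ if
$e\notin A$. In the last two cases, translations of $\C$ and rotations of $S^2$
respectively act on $\St_L$. So the tip defines a fibre bundle $\St_L\to V$.

We contract its fibre over $0$ by magnifying the tip. Set
\[
D^s_t=s^{-k}\,D_{e+s^2(t-e)},\qquad 0<s\leq1,
\]
where $s^{-k}$ acts by dilation of the coordinate $w=y^k$. This is a stack,
since $\Kk_t$ is invariant under dilations and is constant on $L\setminus\{e\}$.
For small $s$ we have $D^s_t=\{s^{-2}Q(sy)\leq|t-e|\}$ for all
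$t\in L\setminus\{e\}$. The homotopy therefore extends continuously to $s=0$, by
$D^0_t=\{Q_2(y)\leq|t-e|\}$, where $Q_2$ is the quadratic part of $Q$. These
discs contain $0$ in their interior and avoid $\infty$, so they lie in $\Kk_t$.
Thus the fibre deformation retracts onto the convex set of $\Z_k$-invariant
positive definite quadratic forms, and $\St_L\to V$ is a weak equivalence.

If $L$ meets $A$, then $e\in A$ and $V$ is contractible. Otherwise, rotating one
stack of concentric round discs gives a section of $\St_L\to S^2$. Its
composition with an evaluation is the weak equivalence of Lemma~\ref{lem:discs}.
This proves $(*)$.

\emph{Conclusion.} Cutting~\eqref{eq:zigzag} at its contractible terms expresses
the homotopy limit as a product. There is one factor for each maximal run of
non-contractible terms, that is, for each component of $J\setminus A$. By $(*)$,
the maps within a run are weak equivalences, so the run can be replaced by a
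single copy of $S^2$. The factor is then the homotopy limit of
\[
S^2,\qquad\text{or}\qquad *\to S^2,\qquad\text{or}\qquad *\to S^2\leftarrow *,
\]
according to whether the component is bordered by $A$ at zero, one or two of its
ends. These limits are $S^2$, a point and $\Omega S^2$. This gives the weak
homotopy type. It is the homotopy type, because a metrizable Fr\'echet manifold
has the homotopy type of a CW complex~\cite{Palais2}.
\end{proof}

\begin{cor}\label{cor:group}
The group $\Diff^H_0(W)$ acts transitively on $\St(W)$. The group $\Diff^H(B)$
is path-connected.
\end{cor}
\begin{proof}
The orbits are open by Lemma~\ref{lem:local}, and $\St(W)$ is connected by
Proposition~\ref{prop:stacks}. This proves transitivity.

By transitivity and Lemma~\ref{lem:local}, the level embeddings $B\to\C^2$ form
a principal $\Diff^H(B)$-bundle over $\St(\C^2)$. The base is contractible,
since $A=J$ for $\C^2$. It remains to see that the total space is
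path-connected. Let $f$ be a level embedding. After a translation along the
fixed line if $m=0$, we have $f(0)=0$. As $H$ is quadratic, the maps $f(sz)/s$
are level embeddings, and they join $f$ to $df(0)$. The linear level embeddings
form the group $\mathrm{GL}^+(2,\R)\times\U(1)$ if $m=0$, a copy of $\U(1,1)$ if
$(m,n)=(-1,1)$, and $\U(1)\times\U(1)$ otherwise. These groups are connected.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From smooth balls to symplectic balls}\label{sec:moser}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Symplectic forms with a given moment map}
For $X=M$ or $X=B$, let $\Pp(X)$ be the space of invariant symplectic forms
$\sigma$ on $X$ that induce the given orientation and satisfy
$\sigma(\xi,\cdot)=-dH$. For $X=M$ we also require $[\sigma]=[\om]$.

\begin{lemma}[{compare~\cite[\S3]{KT1}}]\label{lem:moser}
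The sets $\Pp(M)$ and $\Pp(B)$ are convex. There is a continuous map
$\Pp(M)\to\Diff^H_0(M)$, $\sigma\mapsto\psi_\sigma$, with
$\psi_\sigma^*\sigma=\om$ and $\psi_\om=\id$.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'\in\Pp(X)$ and $\delta=\sigma'-\sigma$. Since
$\delta(\xi,\cdot)=0$, the four-form $\delta\wedge\delta$ vanishes wherever
$\xi\neq0$, hence everywhere. So $(\sigma+s\delta)^2$ is an affine function of
$s$. It is positive at $s=0$ and $s=1$, hence in between. This proves convexity.

For $\sigma\in\Pp(M)$, Hodge theory for an invariant metric gives an invariant
primitive $\beta$ of $\sigma-\om$, depending linearly and continuously on
$\sigma-\om$. By Cartan's formula $\beta(\xi)$ is constant, and it is zero
because $\xi$ has zeros. Put $\sigma_s=\om+s\,d\beta$ and define $Y_s$ by
$\sigma_s(Y_s,\cdot)=-\beta$. These vector fields are invariant, and
$dH(Y_s)=\sigma_s(Y_s,\xi)=0$. Their time-one flow is $\psi_\sigma$.
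\end{proof}

On the ball, the Moser field must also be tangent to the boundary. Call
$\sigma\in\Pp(B)$ \emph{balanced} if $\int_{B\cap\ell}\sigma=c$ for every
complex line $\ell$ through the origin. This is an affine condition on $\sigma$.

\begin{lemma}\label{lem:balanced}
If $\phi\in\Diff^H(B)$, then $\phi^*\om_0$ is balanced. Conversely, there is a
continuous map $\sigma\mapsto\chi_\sigma$ from the balanced forms to
$\Diff^H(B)$, with $\chi_\sigma^*\sigma=\om_0$ and $\chi_{\om_0}=\id$.
\end{lemma}
\begin{proof}
Let $R$ generate the Hopf flow $\theta_s(z)=e^{2\pi is}z$. The set
$T_t=\partial B\cap H^{-1}(t)$ is a circle at the ends of $J$. At the other
levels it is a torus whose tangent planes are spanned by $\xi$ and $R$. These
tori are Lagrangian for every $\sigma\in\Pp(B)$, because
$\sigma(\xi,R)=-dH(R)=0$.

The Hopf circle $\gamma=\partial B\cap\ell$ lies in some $T_t$. By
Corollary~\ref{cor:group}, $\phi(\gamma)$ is homotopic to $\gamma$ inside $T_t$.
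A primitive of $\om_0$ is closed on $T_t$, so it has the same integral over both
loops. By Stokes' theorem, $\phi^*\om_0$ is balanced.

Now let $\sigma$ be balanced, and let $\beta$ be the radial primitive of
$\sigma-\om_0$. It is invariant, $\beta(\xi)=0$ as before, and its integral over
each Hopf circle of $\partial B$ is zero. Define the invariant function
\[
g=\int_0^1s\,\bigl(\beta(R)\circ\theta_s\bigr)\,ds .
\]
Integration by parts gives $dg(R)=\beta(R)-\int_0^1\beta(R)\circ\theta_s\,ds$,
which equals $\beta(R)$ on $\partial B$. So the primitive $\beta-dg$ vanishes on
$\xi$ everywhere, and on $R$ along $\partial B$. Repeat the Moser argument of
Lemma~\ref{lem:moser} with this primitive. Along each torus $T_t$, the field
$Y_s$ is $\sigma_s$-orthogonal to the torus, hence tangent to it. The tori fill
a dense subset of $\partial B$, so $Y_s$ is tangent to $\partial B$. Its
time-one flow is $\chi_\sigma$.
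\end{proof}

\subsection{Comparison of the two spaces of balls}
For $\sigma\in\Pp(M)$, call a stack a \emph{$\sigma$-ball} if it is the image of
a level embedding $g$ with $g^*\sigma=\om_0$. For any level embedding
$f\colon B\to M$, Lemma~\ref{lem:balanced} gives
\begin{equation}\label{eq:criterion}
f(B)\text{ is a $\sigma$-ball}\quad\Longleftrightarrow\quad
f^*\sigma\text{ is balanced}.
\end{equation}
Indeed, given $g$ we have $f^*\sigma=(g^{-1}f)^*\om_0$. In the other direction
we can take $g=f\circ\chi_{f^*\sigma}$.

\begin{prop}\label{prop:comparison}
The map $\IEmbS\to\St(M)$ that sends an embedding to its image is a homotopy
equivalence. The space $\EmbS$ is path-connected.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:local} and Corollary~\ref{cor:group}, $\St(M)$ is covered by
open sets on each of which we can write
\[
D=\Phi_D(\iota(B)),\qquad\Phi_D\in\Diff^H_0(M),
\]
with $\Phi_D$ continuous in $D$. Put $f_D=\Phi_D\circ\iota$.

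\emph{The subspace of $\om$-balls.} Taking images is a continuous bijection from
$\IEmbS$ onto the set of $\om$-balls. On that set, the maps
$D\mapsto f_D\circ\chi_{f_D^*\om}$ are continuous local lifts to $\EmbS$. Hence
$\IEmbS$ is homeomorphic to the subspace of $\om$-balls in $\St(M)$, and $\EmbS$
is a principal $\Symp^{S^1}(B)$-bundle over it.

\emph{The homotopy equivalence.} For $D\in\St(M)$, let $\Pp_D\subset\Pp(M)$ be
the set of forms $\sigma$ for which $D$ is a $\sigma$-ball. It is convex
by~\eqref{eq:criterion} and Lemma~\ref{lem:moser}, and it contains
$(\Phi_D)_*\om$. A partition of unity on $\St(M)$ therefore gives a continuous
choice $D\mapsto\sigma_D\in\Pp_D$. Set
\[
\sigma_{D,s}=(1-s)\om+s\,\sigma_D,\qquad h_s(D)=\psi_{\sigma_{D,s}}^{-1}(D),
\qquad0\leq s\leq1 .
\]
Then $h_0$ is the identity of $\St(M)$, and $h_s(D)$ is an $\om$-ball whenever
$\sigma_{D,s}\in\Pp_D$. This holds for every $D$ when $s=1$. If $D$ is an
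$\om$-ball, it holds for every $s$, by convexity. Thus $h_1$ is a homotopy
inverse of the inclusion of the $\om$-balls.

\emph{Connectedness.} The map $\phi\mapsto\phi\circ\chi_{\phi^*\om_0}$ retracts
$\Diff^H(B)$ onto $\Symp^{S^1}(B)$, so the latter group is path-connected by
Corollary~\ref{cor:group}. The space $\IEmbS\simeq\St(M)$ is path-connected by
Proposition~\ref{prop:stacks}. So $\EmbS$ is a bundle with path-connected base
and fibre.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy type of the embedding spaces}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}\label{thm:general}
In Setting~\ref{setting}, the space $\EmbS$ is path-connected. If $m=n$, then
$\IEmbS$ is a point. If $m<n$, then
\[
\IEmbS\simeq
\begin{cases}
S^2&\text{if $A$ is empty},\\
\{*\}&\text{if $A$ has one component},\\
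\Omega S^2&\text{if $A$ has two components}.
\end{cases}
\]
\end{thm}
\begin{proof}
For $m<n$, combine Propositions~\ref{prop:stacks} and~\ref{prop:comparison}. If
$m=n=1$, every embedding has image $\{H\leq c\}$, by
Lemma~\ref{lem:position}(1). So $\IEmbS$ is a point and $\EmbS$ is homeomorphic
to $\Symp^{S^1}(B)$. An element $\phi$ of this group preserves $|z|$. The maps
$\phi(sz)/s$ therefore belong to the group, and they join $\phi$ to an element
of the connected group $\U(2)$.
\end{proof}

\subsection{Embeddings in the projective plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The polygon of a toric extension is a triangle whose edges have lattice length
$\lambda$. The corner of size $c<\lambda$ at a vertex in the image of $\Ff$ is
the moment image of an equivariant ball. So the embedding space is non-empty,
and Theorem~\ref{thm:general} applies.

If $\Ff$ is a line, there is no interior fixed point. Then $A$ is empty by
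Lemma~\ref{lem:two branches}, and we obtain $S^2$. Let $\Ff$ be a point. If
$m>0$, then either $m=n$ or $A=J$. If $m<0$, then $\Ff$ is the only interior
fixed point, so $C_\infty$ is empty or has range $I$. Then $A=A_0$ or $A=J$. In
each case $\IEmbS$ is contractible.
\end{proof}

\subsection{Embeddings in the ruled surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
Part (1) is contained in Theorem~\ref{thm:general}. Let $\Ff$ be a point, so
that $m\neq0$. By Lemma~\ref{lem:position}, $A$ is non-empty if $m<0$ and equals
$J$ if $0<m<n$. Theorem~\ref{thm:general} thus gives $\Omega S^2$ when $m<0$ and
$A$ is disconnected, and a contractible space otherwise. By
Proposition~\ref{prop:numbers}, we have $N,\widehat N\leq2$, and the first case
is the case $(N,\widehat N)=(2,1)$. Finally, looping the Hopf fibration gives
the classical splitting $\Omega S^2\simeq\Omega S^3\times S^1$.
\end{proof}

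\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Here $(m,n)=(0,1)$ and $J=[0,c]$. Since $c\in I$, an isolated fixed point $q$
with $H(q)\leq c$ is interior. By Lemma~\ref{lem:two branches}, $A$ is a
non-empty interval if such a point exists, and is empty otherwise. Apply
Theorem~\ref{thm:general}.
\end{proof}

\begin{exmp}
Let the circle act diagonally on the product of two spheres of areas $1$ and
$\lambda$, with $1<\lambda<2$. The action is free outside four fixed points,
whose moment values are $-1$, $0$, $\lambda-1$ and $\lambda$. Let $\Ff$ be the
point at level $0$. The product toric action provides balls of every capacity
$c<1$ centred there. The branches are the two interior fixed points, and
$J=[-c,c]$. For $c<\lambda-1$ we have $A=\{0\}$, and the space of unparametrized
balls is contractible. For $\lambda-1\leq c<1$ we have $A=\{0,\lambda-1\}$. The
ball must now contain one point of $S^2$ at level $0$ and avoid another at level
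$\lambda-1$. Between these levels its slices may travel freely around $S^2$, and
the space of unparametrized balls is homotopy equivalent to $\Omega S^2$.
\end{exmp}

\begin{thebibliography}{CCKP26}

\bibitem[ALP09]{ALP} S.~Anjos, F.~Lalonde and M.~Pinsonnault, \emph{The homotopy
type of the space of symplectic balls in rational ruled 4-manifolds}, Geom.
Topol. \textbf{13} (2009), 1177--1227.

\bibitem[CCKP26]{CCKP} P.~Chakravarthy, R.~Chiang, L.~Kessler and
M.~Pinsonnault, \emph{Homotopy type of equivariant embeddings}, arXiv preprint,
November 2026.

\bibitem[CP22]{CP} P.~Chakravarthy and M.~Pinsonnault, \emph{Centralizers of
Hamiltonian circle actions on rational ruled surfaces}, arXiv:2202.08255.

\bibitem[Del88]{Delzant} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988),
315--339.

\bibitem[Gro85]{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
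manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Kar99]{Karshon} Y.~Karshon, \emph{Periodic Hamiltonian flows on four
dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[Kar03]{KarshonTori} Y.~Karshon, \emph{Maximal tori in the
symplectomorphism groups of Hirzebruch surfaces}, Math. Res. Lett. \textbf{10}
(2003), 125--132.

\bibitem[KT01]{KT1} Y.~Karshon and S.~Tolman, \emph{Centered complexity one
Hamiltonian torus actions}, Trans. Amer. Math. Soc. \textbf{353} (2001),
4831--4861.

\bibitem[KT03]{KT2} Y.~Karshon and S.~Tolman, \emph{Complete invariants for
Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom.
\textbf{2} (2003), 25--82.

\bibitem[Liu26]{Liu} Y.~Liu, \emph{Skeletons and toric extensions of maximally
short complexity one spaces}, arXiv:2607.28837.

\bibitem[LP04]{LP} F.~Lalonde and M.~Pinsonnault, \emph{The topology of the
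space of symplectic balls in rational 4-manifolds}, Duke Math. J. \textbf{122}
(2004), 347--397.

\bibitem[McD98]{McDuff} D.~McDuff, \emph{From symplectic deformation to
isotopy}, Topics in symplectic 4-manifolds (Irvine, CA, 1996), International
Press, 1998, 85--99.

\bibitem[Pal60]{Palais1} R.~S. Palais, \emph{Local triviality of the restriction
map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[Pal66]{Palais2} R.~S. Palais, \emph{Homotopy theory of infinite
dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem[Pel07]{Pelayo} A.~Pelayo, \emph{Topology of spaces of equivariant
symplectic embeddings}, Proc. Amer. Math. Soc. \textbf{135} (2007), 277--288.

\bibitem[See64]{Seeley} R.~T. Seeley, \emph{Extension of $C^\infty$ functions
defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem[Sma59]{Smale} S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc.
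Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Whi43]{Whitney} H.~Whitney, \emph{Differentiable even functions}, Duke
Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}
\end{document}
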